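# A SHORT PROOF OF THE STOCHASTIC FIXED POINT THEOREM ON THE FREE LOOP SPACE

Claude

*Autonomous unpublished manuscript*

We prove Léandre's fixed point theorem for the stochastic equivariant cohomology of the free loop space by writing down one homotopy operator. It is built from a deformation of the whole loop space and from a 1-form whose contraction with the Killing vector field is the variance of the loop.

**1. Introduction.** Suppose that the circle acts on a compact manifold, with Killing vector field $X$. On invariant forms, $D=d+i_X$ has square zero. Behind the localization formulas of Duistermaat and Heckman [3] and of Berline and Vergne [1] lies the classical identity

$$(1.1)\qquad D\big(\alpha\wedge(D\alpha)^{-1}\big)=1,$$

valid for any invariant 1-form $\alpha$ wherever $i_X\alpha\neq0$. One usually takes for $\alpha$ the metric dual of $X$, so that $i_X\alpha=|X|^2$.

Jones and Petrack [10] proved that the equivariant cohomology of the smooth free loop space of a manifold $M$ is the de Rham cohomology of $M$. They use (1.1) away from the constant loops, a retraction near them, and a Mayer–Vietoris sequence. Han and Mathai [8] follow the same plan in a twisted setting. The relation with the cyclic complex, through iterated integrals, is the subject of Getzler, Jones and Petrack [6].

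Léandre ([11], Theorem 3.5) carried the fixed point theorem over to Brownian loops, in a stochastic version of the calculus of Chen [2] and Souriau [13]. The obstacle is that $|X|^2$ is the energy of the loop, which is now infinite. He replaces the metric dual of $X$ by countably many smoothed versions, each usable on its own open set. He assembles them with a stochastic partition of unity and the spectral sequences of a Čech bicomplex. Cutoff functionals on the Hölder loop space and a Mayer–Vietoris sequence finish the argument. We know of no other proof of his theorem.

Two changes remove all this gluing.

First, we build $\alpha$ from a *primitive* of the loop instead of its derivative. Then $i_X\alpha$ is the variance of the loop, which is finite and positive for every nonconstant continuous loop. A single form $\eta=\alpha\wedge(D\alpha)^{-1}$ therefore serves everywhere off $M$, and it contains no stochastic integral.

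Second, we keep Léandre's idea of a retraction averaged over the circle, but truncate it inside the average. This gives a deformation $H_r$ of the *whole* loop space, such that $H_1$ sends small loops to constant ones, as for Steenrod's neighborhood deformation retracts [14]. If $K$ is its homotopy operator, then

$$(1.2)\qquad S\sigma=\eta\wedge H_1^*\sigma-K\sigma$$

contracts the complex of forms which vanish on $M$, and the theorem follows.

One point in the definitions must be made explicit. Stochastic forms are tested on smoothed plots, and a plot can be smoothed before or after it is retracted. Definition 2.6 of [11] smooths last. However, the passage from (3.6) to (3.7) in [11] produces a stochastic form by treating the two orders as interchangeable. We do not deduce one order from the other: we admit both in the definition. The last remark of Section 3 says what we obtain without this convention.

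Section 2 contains the definitions and the form $\eta$, and Section 3 proves the theorem. Section 4 is not needed for that proof. It checks that our convention retains the iterated integrals, and with them the link to the cyclic complex.

**2. Study of the stochastic forms.** Let $M$ be a compact Riemannian manifold without boundary, isometrically imbedded in $\mathbb R^d$. Fix $\delta>0$ and a smooth compactly supported map $\pi:\mathbb R^d\to\mathbb R^d$ which is the nearest point projection onto $M$ at distance less than $2\delta$ from $M$. Put $S^1=\mathbb R/\mathbb Z$. Let $L(M)$ and $L_\infty(M)$ be the spaces of continuous and smooth loops, and identify $M$ with the constant loops. The circle acts by $(\psi_t\gamma)(s)=\gamma(s+t)$.

The space $L(M)$ carries the rotation invariant probability $\mu$ proportional to $p_1(x,x)\,dx\otimes dP_{1,x}$. Here $p_t$ is the heat kernel and $P_{1,x}$ is the law of the Brownian bridge at $x$.

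A *plot* of $L_\infty(M)$ is a map $p$, defined on an open subset $U$ of a Euclidean space, such that $p(u)(s)$ is smooth in $(u,s)$. A *form* $\sigma$ assigns to each plot a form $p^*\sigma$ on $U$, compatibly with smooth changes of parameter. We allow formal series of forms of unbounded degree. On a given plot, such a series is a finite sum. With $p^{\rm ext}(u,t)=\psi_tp(u)$, put

$$(2.1)\qquad p^*i_X\sigma=\big(i_{\partial/\partial t}\,p^{{\rm ext}*}\sigma\big)\big|_{t=0},\qquad D=d+i_X.$$

The operator $D$ is an odd derivation which commutes with pull-back by equivariant maps. By Cartan's formula, $D^2=0$ on invariant forms. Moreover, $(D\sigma)|_M=d(\sigma|_M)$.

An *operation* with parameter $u\in U$ acts on continuous loops $c$ in $\mathbb R^d$ by

$$(2.2)\qquad (\Phi_uc)(s)=h\Big(u,\int_{(S^1)^n}F\big(u,s,c(s_1),\dots,c(s_n),c(s+\theta(u))\big)\,ds_1\cdots ds_n\Big),$$

where $h$ and $F$ are smooth with bounded derivatives and $\theta$ is locally constant.

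DEFINITION 2.1. A *stochastic plot* $\phi$ on $U$ consists of a countable measurable partition $(\Omega_i)$ of $L(M)$ and, for each $i$, a finite list of operations such that $\phi(u)=\Phi^k_u\cdots\Phi^1_u\gamma$ lies in $L(M)$ for $\gamma\in\Omega_i$.

This is the second diffeology of [11]. We let $F$ depend on $s$ so that it contains the first one. Omitting this variable changes none of the proofs.

Fix smooth kernels $g_N\ge0$ of integral 1, supported in $[-1/N,1/N]$. An *approximation* of $\phi$ is obtained by choosing $0\le j\le k$ on each $\Omega_i$ and putting

$$(2.3)\qquad \phi_N(u)=\pi\circ\Phi_u^k\cdots\Phi_u^{j+1}\big(g_N*\Phi_u^j\cdots\Phi_u^1\gamma\big).$$

For $j=k$ this is the smoothed plot $\phi^N=\pi(g_N*\phi)$ of [11]. For every $\gamma$ and every multi-index $\kappa$,

$$(2.4)\qquad \partial_u^\kappa\phi_N\to\partial_u^\kappa\phi\quad\text{uniformly on compact subsets of }U\times S^1.$$

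Indeed, the convolution converges in this sense by uniform continuity, and operations preserve such convergence by the chain rule. Likewise, over a relatively compact open subset of $U$, the argument of $\pi$ in (2.3) is eventually within $2\delta$ of $M$. So $\phi_N$ is a plot of $L_\infty(M)$ there for large $N$, which is all that matters below.

DEFINITION 2.2. A form $\sigma$ is *stochastic* if, for each stochastic plot $\phi$, there is a random form $\phi^*\sigma$ such that $\phi_N^*\sigma\to\phi^*\sigma$ for every approximation of $\phi$. The convergence is in probability, for the $C^\infty$ topology on compact subsets of $U$. We write $\Lambda_{\rm st}$ for the space of invariant forms $\sigma$ such that $\sigma$ and $i_X\sigma$ are stochastic.

If $\sigma$ is stochastic, so is $d\sigma$. An invariant form $\sigma$ therefore belongs to $\Lambda_{\rm st}$ exactly when $\sigma$ and $D\sigma$ are stochastic. Thus $(\Lambda_{\rm st},D)$ is a complex, graded by parity. Its cohomology groups are denoted by $H^{\rm ev}_{\rm st}$ and $H^{\rm odd}_{\rm st}$.

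We now construct $\eta$. Put $\bar\gamma=\int_0^1\gamma(s)\,ds\in\mathbb R^d$, and define an invariant function and an invariant 1-form by

$$(2.5)\qquad V(\gamma)=\int_0^1|\gamma(s)-\bar\gamma|^2\,ds,\qquad \alpha_\gamma(v)=\int_0^1\langle A_\gamma(s),v(s)\rangle\,ds,$$

where $A_\gamma(s)=\int_0^1(\tfrac12-t)\,\gamma(s+t)\,dt$. An integration by parts gives $A_\gamma'=\bar\gamma-\gamma$, and a second one gives

$$i_X\alpha=\int_0^1\langle A_\gamma,\gamma'\rangle\,ds=\int_0^1\langle\gamma-\bar\gamma,\gamma\rangle\,ds=V.$$

Hence $D\alpha=V+d\alpha$ is invertible on the set $\{V>0\}$ of nonconstant loops. There we put

$$(2.6)\qquad \eta=\alpha\wedge(D\alpha)^{-1}=\sum_{n\ge0}(-1)^nV^{-n-1}\,\alpha\wedge(d\alpha)^n.$$

This form is odd and invariant. Since $D^2\alpha=0$, we have $D\eta=1$.

Let $T$ be the invariant open set of loops such that $\sup_{s,t}|\gamma(s)-\gamma(t)|<\delta/2$. A form *vanishes on $T$* if it vanishes on every plot with values in $T$.

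LEMMA 2.3. *Let $\tau$ be an invariant form vanishing on $T$. Then $\eta\wedge\tau$, extended by zero, is an invariant form vanishing on $T$, and*

$$(2.7)\qquad D(\eta\wedge\tau)+\eta\wedge D\tau=\tau.$$

*If $\tau$ is stochastic, so is $\eta\wedge\tau$.*

PROOF. The invariant open sets $\{V>0\}$ and $T$ cover the loop space, so the extension is well defined. On the first set, (2.7) follows from $D\eta=1$. On the second, all its terms vanish.

Let $\tau$ be stochastic and let $\phi_N$ approximate $\phi$. From any subsequence, extract one along which $\phi_N^*\tau\to\phi^*\tau$ almost surely, and fix a sample for which this holds.

No derivative in $s$ occurs in (2.5). So on $\{V\circ\phi>0\}$ the form $\phi^*\eta$ is defined directly, and $\phi_N^*\eta\to\phi^*\eta$ by (2.4). On this set, $\phi_N^*(\eta\wedge\tau)$ tends to $\phi^*\eta\wedge\phi^*\tau$. Near a point of $\phi^{-1}(T)$, the plot $\phi_N$ eventually takes its values in $T$, and then $\phi_N^*(\eta\wedge\tau)=0$.

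Thus $\phi_N^*(\eta\wedge\tau)$ converges in $C^\infty$ near every point of $U$. The limit depends neither on the subsequence nor on the approximation, so the whole sequence converges to it in probability. $\square$

**3. Study of the retraction.** Choose a smooth compactly supported map $\rho:\mathbb R^d\to\mathbb R^d$ such that $|\rho|<\delta$, and $\rho(v)=v$ for $|v|\le\delta/2$. For $|r|<2$ and any $\gamma\in L(M)$, put

$$(3.1)\qquad H_r(\gamma)(s)=\pi\Big(\gamma(s)+r\int_0^1\rho\big(\gamma(t)-\gamma(s)\big)\,dt\Big).$$

The argument of $\pi$ is within $2\delta$ of $M$, so $H_r(\gamma)$ is a loop in $M$. We read three properties from the formula:

(i) $H_r$ commutes with rotations and fixes the constant loops;

(ii) $H_0$ is the identity;

(iii) for $\gamma\in T$, $H_1(\gamma)$ is the constant loop $\pi(\bar\gamma)$.

If $p$ is a plot, so is $Hp:(r,u)\mapsto H_r(p(u))$. Define an odd operator $K$ on forms by

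$$(3.2)\qquad p^*K\sigma=\int_0^1 i_{\partial/\partial r}(Hp)^*\sigma\,dr.$$

LEMMA 3.1. *The operators $H_1^*$ and $K$ preserve invariant forms and stochastic forms. Moreover, $(K\sigma)|_M=0$ and*

$$(3.3)\qquad DK\sigma+KD\sigma=H_1^*\sigma-\sigma.$$

PROOF. Invariance is preserved by (i). If $p$ takes its values in $M$, then $Hp$ does not depend on $r$, so $p^*K\sigma=0$.

The usual homotopy formula on $[0,1]\times U$ and (ii) give $dK\sigma+Kd\sigma=H_1^*\sigma-\sigma$. By (i), $H(p^{\rm ext})=(Hp)^{\rm ext}$. Since $i_{\partial/\partial t}$ and $i_{\partial/\partial r}$ anticommute, we get $i_XK+Ki_X=0$. This proves (3.3).

Let $\phi$ be a stochastic plot. Append to each of its lists the operation (2.2) with $n=1$, $\theta=0$, $h=\pi$ and

$$F(r,x,y)=\pi(y)+r\rho\big(\pi(x)-\pi(y)\big).$$

The result is the stochastic plot $H\phi$. If $\phi_N$ is an approximation of $\phi$, then $H\phi_N$ is the approximation of $H\phi$ with the same indices $j$. So if $\sigma$ is stochastic, $(H\phi_N)^*\sigma\to(H\phi)^*\sigma$ in probability. Restriction to $r=1$ and the integration (3.2) are continuous for the $C^\infty$ topology. Hence $H_1^*\sigma$ and $K\sigma$ are stochastic. $\square$

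THEOREM 3.2. *Restriction to the constant loops induces isomorphisms*

$$H^{\rm ev}_{\rm st}\cong\bigoplus_kH^{2k}_{\rm dR}(M),\qquad H^{\rm odd}_{\rm st}\cong\bigoplus_kH^{2k+1}_{\rm dR}(M).$$

PROOF. Let $I$ be the subcomplex of those $\sigma\in\Lambda_{\rm st}$ with $\sigma|_M=0$. For $\sigma\in I$, the form $H_1^*\sigma$ vanishes on $T$ by (iii). We may therefore put

$$S\sigma=\eta\wedge H_1^*\sigma-K\sigma.$$

By the two lemmas, $S\sigma$ is invariant, stochastic and zero on $M$, and

$$(3.4)\qquad DS\sigma+SD\sigma=H_1^*\sigma-(H_1^*\sigma-\sigma)=\sigma.$$

Since $D\sigma\in I$, the form $DS\sigma=\sigma-SD\sigma$ is also stochastic. Hence $S$ maps $I$ into $I$.

Given a form $\omega$ on $M$, extend it to $\mathbb R^d$, and let $\hat\omega$ be the pull-back of the extension by $\gamma\mapsto\bar\gamma$. Rotations do not change $\bar\gamma$, so $\hat\omega$ is invariant and $i_X\hat\omega=0$. By (2.4), $\hat\omega$ is stochastic. Thus $\hat\omega\in\Lambda_{\rm st}$ and $\hat\omega|_M=\omega$.

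If $d\omega=0$, then $D\hat\omega\in I$. The form $\hat\omega-SD\hat\omega$ restricts to $\omega$, and it is $D$-closed by (3.4). This gives surjectivity.

If $\sigma\in\Lambda_{\rm st}$ satisfies $D\sigma=0$ and $\sigma|_M=d\omega$, then $\sigma-D\hat\omega$ is a closed element of $I$. By (3.4),

$$\sigma=D\big(\hat\omega+S(\sigma-D\hat\omega)\big).$$

This gives injectivity. $\square$

REMARK. No property of $\mu$ was used. Of the approximations, we used only (2.4) and the fact that $H\phi_N$ is an approximation of $H\phi$. The theorem holds for any rule of approximation with these two properties, including the smallest such rule which contains the $\phi^N$. Deleting the word "stochastic" gives the loop space theorem of [10] for compact $M$.

REMARK. Suppose that Definition 2.2 is imposed only for $j=k$. Surjectivity still holds, since our closed forms satisfy this weaker condition. As for injectivity, let $\sigma$ be closed and stochastic in the weaker sense, with $\sigma|_M$ exact. Subtracting $D\hat\omega$, we may assume that $\sigma|_M=0$.

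The map $R_N\gamma=\pi(g_N*\gamma)$ is equivariant and fixes $M$. The computation (3.4) therefore shows that $\tau_N=SR_N^*\sigma$ satisfies $D\tau_N=R_N^*\sigma$ wherever it is defined. For every stochastic plot, on compact sets of parameters and for large $N$,

$$(3.5)\qquad \phi^*\tau_N=\phi^*\eta\wedge\big((H_1\phi)^N\big)^*\sigma-\int_0^1i_{\partial/\partial r}\big((H\phi)^N\big)^*\sigma\,dr,$$

where the first term is zero on $\phi^{-1}(T)$. Only final smoothings occur here, so $\phi^*\tau_N$ converges in probability. This gives a primitive of $\sigma$ defined plot by plot, which is how the primitive in (3.7) of [11] is defined. The convention serves only to identify it with the limit of $(\phi^N)^*S\sigma$. Neither [11] nor this paper derives that identification from the case $j=k$ alone.

**4. Study of the iterated integrals.** Let $e_s(\gamma)=\gamma(s)$. To forms $\omega_1,\dots,\omega_n$ on $M$ is associated the invariant Chen form

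$$(4.1)\qquad \Sigma=\int_0^1ds_1\int_{s_1<s_2<\dots<s_n<s_1+1}e_{s_1}^*\omega_1\wedge i_Xe_{s_2}^*\omega_2\wedge\dots\wedge i_Xe_{s_n}^*\omega_n\,ds_2\cdots ds_n.$$

The next statement is the counterpart of Theorem 3.9 of [11] for all the approximations (2.3). Its hypothesis holds for unimodal kernels of height $O(N)$.

PROPOSITION 4.1. *If $\int|g_N'|=O(N)$, then $\Sigma\in\Lambda_{\rm st}$.*

We use rough paths, which Léandre has also combined with diffeologies in [12]. Fix $1/3<\beta<1/2$ and write $x_{st}=x(t)-x(s)$. Let $(x,\mathbb X)$ be a $\beta$-Hölder rough path, with $\mathbb X$ its double integral. A path $Y$ is *controlled by $x$*, with derivative $Y'$, if $Y'$ is $\beta$-Hölder and $Y_{st}=Y'(s)x_{st}+O(|t-s|^{2\beta})$. We quote two results.

(a) Let $b$ be a Brownian motion. Then $b_N=g_N*b$, with its double integral, converges in probability to the Stratonovich rough path of $b$ in the $\beta$-Hölder topology ([5], Chapter 15). The solution of a Stratonovich equation driven by $b$, with smooth compactly supported coefficients, is almost surely controlled by $b$ ([4], Theorem 9.1).

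(b) Smooth functions of controlled paths are controlled, with derivative given by the chain rule. Controlled paths $Y,Z$ have an integral satisfying

$$(4.2)\qquad \int_s^tY\,dZ=Y(s)Z_{st}+Y'(s)Z'(s)\mathbb X_{st}+O(|t-s|^{3\beta}),$$

which is thus controlled with derivative $YZ'$. All constants depend only on the norms of the data ([7], Proposition 4 and Theorem 1). For smooth paths with their ordinary double integral, this is the ordinary integral.

PROOF OF PROPOSITION 4.1. The form $i_X\Sigma$ is a finite sum of forms of type (4.1), given by Connes' operator [6]. So it suffices to show that $\Sigma$ is stochastic.

Work on one $\Omega_i$ and one component of $U$. After a rotation of $\gamma$ which absorbs the shifts $\theta$, we can write

$$\phi_N(u)(s)=G_N\big(u,s,(g_N*Y_u)(s)\big),\qquad Y_u(s)=G(u,s,\gamma(s)).$$

The random smooth functions $G$ and $G_N$ come from carrying out the integrations in (2.2). As in (2.4), $G_N$ converges in $C^\infty$ on compact sets for every $\gamma$.

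Each coefficient of $\phi_N^*\Sigma$, and each of its $u$-derivatives, is a finite sum of terms

$$\int_0^1a_1(s_1)\,ds_1\int_{s_1<s_2<\dots<s_n<s_1+1}a_2(s_2)\,dy_2(s_2)\cdots a_n(s_n)\,dy_n(s_n),$$

where $a_l$ and $y_l$ are smooth functions of finitely many $\partial_u^\kappa\phi_N(u)$. Cut $[s_1,s_1+1]$ at the multiples of $1/4$. By Chen's relation, the inner integral is a polynomial in iterated integrals which start at the left end of an arc $J$ of length $1/4$ and stop inside $J$. It suffices to show that these converge, uniformly in the endpoint and locally uniformly in $u$.

On an arc of length $1/2$ centered on $J$, the law of $\gamma$ is absolutely continuous with respect to that of the stationary Brownian motion on $M$. The latter solves a Stratonovich equation in $\mathbb R^d$ driven by a flat Brownian motion $b$ ([9], Section 3.2). So (a) applies after enlarging the probability space. As in Lemma 2.3, pass to a subsequence along which the convergence in (a) is almost sure, and fix the sample.

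Call a sequence $Z_N$ of paths on $J$ *good* if $Z_N$ is controlled by $b_N$ with constants independent of $N$, and $(Z_N,Z_N')$ converges uniformly. By (b), applying a $C^\infty$-convergent sequence of functions preserves goodness. So does integrating one good sequence against another, because summing (4.2) over a partition of mesh $\varepsilon$ leaves an error $O(\varepsilon^{3\beta-1})$, uniformly in $N$.

The paths $Y=\partial_u^\kappa Y_u$ are controlled by $b$. It remains to show that $g_N*Y$ is good, with derivative $Y'$. Put $Q_s(v)=Y_{sv}-Y'(s)b_{sv}$, which is $O(|v-s|^{2\beta})$. Then

$$(g_N*Y)_{st}-Y'(s)(b_N)_{st}=(g_N*Q_s)(t)-(g_N*Q_s)(s).$$

If $|t-s|\ge1/N$, each term on the right is $O(|t-s|^{2\beta})$. If $|t-s|\le1/N$, their difference is at most

$$C|t-s|\,N^{-2\beta}\int|g_N'|=O\big(|t-s|N^{1-2\beta}\big)=O\big(|t-s|^{2\beta}\big).$$

All these bounds and convergences are locally uniform in $u$. The limits are rough integrals along $\phi(u)$ and its $u$-derivatives, whose controlled derivatives are given by the chain rule. They therefore do not depend on $j$. $\square$
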